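\documentclass[prd,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Nonlinear Jordan maps, symplectic transformations and minimal oscillator representations of real simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Dirac represented the $3+2$ de Sitter algebra by Hermitian polynomials in two oscillators. We find the least number of oscillators that allows such a representation for every real simple Lie algebra except $su(2,1)$ and compact $e_7$, where it is fixed to within one. In particular $so(D,2)$ needs exactly $D-1$ oscillators, so three suffice for the conformal algebra $so(4,2)$. The construction uses a real, non-invertible polynomial symplectic transformation that turns a coordinate into a sum of two squares.
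\end{abstract}

\maketitle

\section{Introduction}

\noindent Dirac's representation \cite{dirac} writes the ten generators of $so(3,2)$ as Hermitian bilinears in two oscillators. Banerjee \cite{ban} recovered it from a generalised Jordan map, observed that it is minimal among bilinear representations, and indicated its extension to $Sp(2n)$. This raises a wider question. If Hermitian polynomials of any degree are admitted, how many oscillators does a given simple Lie algebra need?

The standard polynomial representations are bilinears and vector fields on flag manifolds. They use $D$ oscillators for $so(D,2)$ and $p+q$ for $su(p,q)$. For $G_2,F_4,E_6,E_7,E_8$ they use $5,15,16,27,57$, even without a Hermiticity condition, and Milev \cite{milev} recorded their minimality as an open question. Joseph \cite{jos1,jos2} showed that when denominators are allowed the minimum is $h^\vee-1$, where $h^\vee$ is the dual Coxeter number. G\"unaydin and collaborators \cite{gun} gave Hermitian versions of Joseph's construction, all of which contain an inverse square potential outside the symplectic case. For Hermitian polynomials, Heib et al.\ \cite{heib} studied a single oscillator in detail and showed that a compact semisimple algebra needs more oscillators than its rank.

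In this paper we remove the denominators without adding an oscillator and without losing Hermiticity. The starting point is Alp\"oge's counterexample to the Jacobian conjecture, as extended by Gallagher and explained by Speyer and Gao \cite{gao}. Real maps of this kind with non-dense image were studied by Migus \cite{migus}. The main difficulty is that for algebras such as $so(D,2)$ and $su(p,q)$ the phase that cancels the pole contains the square root of a negative quantity. We construct a real polynomial map of constant Jacobian for which this square root exists, as a real polynomial, modulo the denominator.

Section II states the result, proves the lower bound and reduces the upper bound to four families. Section III constructs the symplectic transformation. It is applied to $su(p,q)$ and $so(D,2)$ in section IV and to the other two families in section V. Section VI gives a physical picture, and section VII concludes.

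\section{The Representations}

\noindent Let $A_n$ be the algebra of complex polynomials in $n$ pairs $a_j,a_j^\dagger$, or equivalently in the Hermitian operators $x_j$ and $p_j=-i\partial_j$. By a representation of a real Lie algebra $\g$ with $n$ oscillators we mean an injective Lie homomorphism
\begin{equation}
\rho:\g\to A_n,\qquad \rho(X)^\dagger=-\rho(X).
\end{equation}
The generators $i\rho(X)$ are then Hermitian polynomials. Let $\nu(\g)$ be the least possible $n$.

For noncompact simple $\g$, let $m(\g)$ be half the least dimension of a nonzero nilpotent adjoint orbit in $\g$. For compact simple $\g$, let $m(\g)$ be one plus half the least dimension of a nonzero adjoint orbit. Table \ref{tab} lists these numbers. The noncompact values are taken from \cite{okuda}, and the compact ones come from the dimensions of the smallest flag manifolds.

\medskip
\noindent\textbf{Theorem.} \emph{Every real simple Lie algebra other than $su(2,1)$ and compact $e_7$ satisfies}
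\begin{equation}
\nu(\g)=m(\g).
\end{equation}
\emph{For these two algebras, $m(\g)\le\nu(\g)\le m(\g)+1$.}

\begin{table}[h]
\begin{tabular}{lc|lc|lc}
\hline
noncompact & $m$ & noncompact & $m$ & compact & $m$\\
\hline
$sl(n,\R)$ & $n-1$ & $g_{2(2)}$ & 3 & $su(n)$ & $n$\\
$su(p,q)$ & $p+q-1$ & $f_{4(4)}$ & 8 & $so(n)$, $n\ge7$ & $n-1$\\
$su^*(2n)$ & $4n-4$ & $f_{4(-20)}$ & 11 & $usp(2n)$ & $2n$\\
$so(n,1)$ & $n-1$ & $e_{6(6)},e_{6(2)},e_{6(-14)}$ & 11 & $g_2$ & 6\\
$so(p,q)$, $p,q\ge2$ & $p+q-3$ & $e_{6(-26)}$ & 16 & $f_4$ & 16\\
$so^*(2n)$ & $2n-3$ & $e_{7(7)},e_{7(-5)},e_{7(-25)}$ & 17 & $e_6$ & 17\\
$sp(2n,\R)$ & $n$ & $e_{8(8)},e_{8(-24)}$ & 29 & $e_7$ & 28\\
$sp(p,q)$ & $2(p+q)-1$ & complex, viewed as real & $2(h^\vee-1)$ & $e_8$ & 58\\
\hline
\end{tabular}
\caption{The number $m(\g)$. Dirac's case is $sp(4,\R)=so(3,2)$.}
\label{tab}
\end{table}

We first show that $\nu\ge m$, by adding a reality argument to the dimension count of \cite{jos1}. Identify $\g$ with its dual by the Killing form. Let $I$ be the kernel of $\rho:U(\g_\C)\to A_n$, and let $V\subset\g_\C$ be the common zero set of the leading terms of the elements of $I$. It is a closed cone, invariant under the complex adjoint group. Its dimension is the Gelfand--Kirillov dimension of $U(\g_\C)/I$, which is at most $2n$ \cite{kl}.

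Let $k$ be the largest degree in $x,p$ of a generator. The degree $k$ parts of the Hermitian generators define a nonzero real polynomial map $\mu:\R^{2n}\to\g$. If an element of $I$ has leading term $f$ of degree $j$, the degree $jk$ part of its image is $(-i)^jf\circ\mu$, which must vanish. Hence $V$ contains the image of $\mu$, and so contains a nonzero real element $\xi$.

If $\g$ is compact, the Killing form does not vanish on $\xi$. The cone over the orbit of $\xi$ therefore has one more dimension than the orbit. This gives $2n\ge2m-1$, so $n\ge m$. If $\g$ is noncompact, the real orbit of $\xi$ is unbounded, because it spans $\g$. Normalise an unbounded sequence in this orbit and pass to a limit. The limit is a nonzero real element of $V$ on which all homogeneous invariants of positive degree vanish. It is nilpotent, so $2n\ge2m$.

We turn to the upper bound. Bilinears represent $sp(2n,\R)$ with $n$ oscillators and $u(p,q)$ with $p+q$. This covers $sp(2n,\R)$, $su(n)$, $usp(2n)\subset u(2n)$ and the bound for $su(2,1)$. The algebras $sl(n,\R)$, $su^*(2n)$, $so(n,1)$ and $e_{6(-26)}$ act by quadratic vector fields $v$ on affine charts of $\R P^{n-1}$, $\mathbb HP^{n-1}$, $S^{n-1}$ and $\mathbb OP^2$. The anti-Hermitian operators $v+\frac12\,{\rm div}\,v$ attain $m$ in each case.

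Complex algebras follow from their split real forms. Extend a representation $\rho$ of the split form complex linearly, and regard its $n$ variables as holomorphic coordinates on $\R^{2n}$. The adjoints are then antiholomorphic and commute with the image of $\rho$. Thus $\rho(X)-\rho(X)^\dagger$ is a representation with $2n$ oscillators. Further cases follow by restriction along the standard inclusions
\begin{equation}
\begin{gathered}
sp(p,q)\subset su(2p,2q),\qquad f_{4(-20)}\subset e_{6(-14)},\qquad so(n)\subset so(n,1),\qquad g_2\subset so(7),\\
f_4\subset e_{6(-26)},\qquad e_6\subset e_{7(-25)},\qquad e_7\subset e_{8(-24)},\qquad e_8\subset e_8(\C).
\end{gathered}
\end{equation}
Both sides have the same $m$, except that $e_7$ gives $28$ against $29$. After the isomorphisms of low rank, it remains to represent the following algebras with $h^\vee-1$ oscillators:
\begin{enumerate}
\item[(a)] $su(p,q)$ with $p,q\ge1$ and $p+q\ge4$;
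\item[(b)] $so(D,2)$ with $D\ge4$;
\item[(c)] $so(p,q)$ with $p,q\ge3$ and $p+q\ge7$, and $g_{2(2)}$, $f_{4(4)}$, $e_{6(6)}$, $e_{6(2)}$, $e_{7(7)}$, $e_{7(-5)}$, $e_{8(8)}$, $e_{8(-24)}$;
\item[(d)] $so^*(2n)$ with $n\ge5$, $e_{6(-14)}$ and $e_{7(-25)}$.
\end{enumerate}

\section{Symplectic Transformations and Removal of Poles}

\noindent Let $\kappa$ be a parameter. In this section we construct polynomials $Y,Z,W,\sigma,\tau\in\R[\kappa,x_1,x_2,x_3]$ such that
\begin{gather}
\frac{\partial(Y,Z,W)}{\partial(x_1,x_2,x_3)}=\pm1,\label{K1}\\
Z\ \text{is invertible modulo}\ Y,\label{K2}\\
\sigma^2+Z^2+\kappa=Y\tau.\label{K3}
\end{gather}
We then show how they remove poles from differential operators.

The building block is the twisted tangent sweep of \cite{gao}, in a form whose curve may vary with the third coordinate. Take variables $x,\xi,\eta$, a polynomial $f(v,C)$, constants $\gamma_0,u_0$ and a polynomial $\epsilon(\xi)$. Put
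\begin{equation}
\gamma=\gamma_0+x\xi,\qquad u=u_0+x\epsilon+x^2\eta,\qquad C=x\gamma,\qquad v=\gamma u,
\end{equation}
and define $B$ and $A$ by
\begin{equation}
xB=1-u(2f+v\,\partial_vf),\qquad x^2A=-u+u^2(f+v\,\partial_vf).
\label{BA}
\end{equation}
With $T=u/x$ and $R(T,C)=T^2f(CT,C)$, these equations read $B=1/x-\partial_TR$ and $R+BT+A=0$. The second gives
\begin{equation}
v^2f+BCv+AC^2=0.
\label{root}
\end{equation}
At fixed $C$ we have $dA=-dT/x-T\,dB$. Therefore
\begin{equation}
dC\wedge dB\wedge dA=x^{-3}\,dC\wedge dx\wedge dT=-x^{-3}\,dx\wedge d\gamma\wedge du=-dx\wedge d\xi\wedge d\eta .
\end{equation}
Thus $(C,B,A)$ is a polynomial map of Jacobian $-1$ whenever the right sides of (\ref{BA}) are divisible by $x$ and $x^2$, respectively. We need two such choices.

The first is
\begin{equation}
f=(1-C)(v-1),\qquad \gamma_0=u_0=1,\qquad \epsilon=\frac{1-2\xi}{3}.
\label{first}
\end{equation}
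The right sides of (\ref{BA}) are $1-(1-C)u(3v-2)$ and $-u+(1-C)u^2(2v-1)$. Both vanish at $x=0$. The coefficient of $x$ in the second is $2\xi+3\epsilon-1=0$. For this map,
\begin{equation}
1-C=1-x-x^2\xi,\qquad xB\equiv1\pmod{1-C}.
\label{unit}
\end{equation}

The second choice is
\begin{equation}
f=1+\delta\,(v^2-2+C),\qquad \delta=1+\kappa C^2,\qquad \gamma_0=2,\qquad u_0=\frac12,\qquad \epsilon=-\frac{2+3\xi}{16}.
\label{second}
\end{equation}
Modulo $x^2$, the right sides of (\ref{BA}) are $1-u(4v^2-2+2C)$ and $-u+u^2(3v^2-1+C)$. Both vanish at $x=0$. The coefficient of $x$ in the second is $4\epsilon+\frac34\xi+\frac12=0$.

Now apply the map (\ref{second}) to $(x_1,x_2,x_3)$. From here on, $C,B,A,v,\delta$ denote the resulting polynomials. Apply the map (\ref{first}) to
\begin{equation}
x=C,\qquad \xi=A-\frac{B^2}{4}-\frac14-\kappa\Big(1-\frac C2\Big)^2,\qquad \eta=B,
\end{equation}
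and call the output $(1-Y,Z,W)$. Each step has Jacobian $\pm1$, which proves (\ref{K1}). Equation (\ref{unit}) gives $CZ\equiv1\pmod Y$, which proves (\ref{K2}). It also gives
\[
Y=1-C-C^2\xi=\delta\Big(1-\frac C2\Big)^2+\frac{B^2C^2}{4}-AC^2 .
\]
Eliminating $A$ by (\ref{root}), we find
\begin{equation}
Y=\Big(v+\frac{BC}{2}\Big)^2+\delta\,\Big(1-\frac C2-v^2\Big)^2=:b_1^2+\delta\,b_2^2 .
\label{squares}
\end{equation}
At a common complex zero of $Y$ and $b_2$, the polynomial $b_1$ would vanish too, and $Y$ would have a critical point. This contradicts (\ref{K1}). By the Nullstellensatz, $b_2$ has an inverse $c$ modulo $Y$, which may be taken real. Set $\sigma=b_1cZ$. Then $\sigma^2\equiv-\delta Z^2\equiv-Z^2-\kappa\pmod Y$, which proves (\ref{K3}).

Next consider $d\ge3$ variables $(y,z,w,z'')$, where $z''$ stands for the last $d-3$. Let $\kappa$ be a real polynomial in $z''$. The map
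\begin{equation}
\Phi:(x_1,x_2,x_3,z'')\longmapsto(Y,Z,W,z'')
\label{Phi}
\end{equation}
has Jacobian $\pm1$. The coordinate vector fields therefore pull back to real polynomial vector fields of zero divergence. This is the usual lift of a point transformation to an endomorphism of $A_d$ \cite{essen}, and it preserves adjoints.

\medskip
\noindent\textbf{Pole removal.} \emph{Let $\g$ be represented by anti-Hermitian operators in $A_d[y^{-1}]$, with $d\ge3$. Let $G$ be a real polynomial in the coordinates, and let $\Delta$ be either $-1$ or $-z^2-\kappa(z'')$. Suppose that near every complex point with $y=0$ and $\Delta\ne0$, and for both branches of $\sqrt\Delta$, conjugation by $\exp(i\sqrt\Delta\,G/y)$ gives operators with holomorphic coefficients. Then $\g$ has a representation in $A_d$.}
\medskip

To prove this, choose a real polynomial $s$ with $s^2\equiv\Delta\circ\Phi\pmod Y$. In the second case take $s=\sigma$. In the first take $\kappa=0$ and $s=C\sigma$. Pull the operators back by $\Phi$ and conjugate them by $e^{iS}$, where
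\begin{equation}
S=\frac{s\,(G\circ\Phi)}{Y}.
\label{phase}
\end{equation}
Conjugation sends $\partial_j$ to $\partial_j-i\partial_jS$. Since $S$ is real, the new operators are anti-Hermitian and lie in $A_d[Y^{-1}]$.

Take any component of the complex hypersurface $Y=0$. As $\Phi$ is a local biholomorphism, $Y$ is a local coordinate there, and $\Delta\circ\Phi\ne0$ at a general point of the component. Near such a point $s$ agrees on $Y=0$ with one branch of $\sqrt\Delta$. So $S$ differs from $\sqrt\Delta\,G/y$ by a holomorphic function, and by hypothesis the new coefficients are holomorphic there. They have no pole along any component of $Y=0$, and are therefore polynomials.

\section{Generalised Jordan-type Maps}

\noindent We now treat the families (a) and (b). In each case we recall a known representation with a pole and find a phase that satisfies the hypothesis above.

For $su(p,q)$, start with $p+q$ oscillators. Describe two of them by polar coordinates $r,\varphi$ in a plane, with $J=-i\partial_\varphi$. For the other $\ell=p+q-2$, put
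\begin{equation}
N=\frac12\sum_j\varepsilon_j(x_j^2+p_j^2),
\end{equation}
where $p-1$ of the signs $\varepsilon_j$ are positive and $q-1$ are negative. The Hermitian bilinears commuting with $J+N$ form the Jordan map of $u(p,q)$. Let $c_j$ be the ladder operators with $[N,c_j]=-c_j$. Then $su(p,q)$ is generated by $r^2$, the Hermitian and anti-Hermitian parts of $re^{i\varphi}c_j$, and the Laplacian of the plane. These span the subspaces of degree $2$, $1$ and $-2$ in its five-grading.

Conjugation by $e^{i\varphi N}$ removes $\varphi$ and replaces $J$ by $J-N$. We may then set $J=0$. After absorbing a factor $r^{1/2}$ in the wave function, we obtain the generators of \cite{gun},
\begin{equation}
r^2,\qquad rx_j,\qquad rp_j,\qquad K=-\partial_r^2+\frac{N^2-\frac14}{r^2}.
\end{equation}
Put $y=r^2$ and $z_j=rx_j$, and absorb a further factor $r^{(\ell+1)/2}$, so that the measure becomes $dy\,dz$. Write $\partial_j=\partial/\partial z_j$ and $\Box=\sum\varepsilon_j\partial_j^2$. The generators become $y$, $z_j$, $-iy\partial_j$ and $K=y^{-1}(N^2-\Lambda^2)$, where
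\begin{equation}
N=\frac Gy-\frac y2\Box,\qquad \Lambda=2y\partial_y+z\cdot\partial+\frac\ell2,\qquad G=\frac12\sum_j\varepsilon_jz_j^2 .
\end{equation}

Take $\Delta=-1$. The two phases are $\exp(\pm G/y)$. Conjugation by them leaves $y$, $z_j$ and $\Lambda$ unchanged, and sends
\begin{equation}
y\partial_j\mapsto y\partial_j\mp\varepsilon_jz_j,\qquad N\mapsto N_\pm=\pm\Big(z\cdot\partial+\frac\ell2\Big)-\frac y2\Box .
\end{equation}
Since $N_\pm$ commutes with $\Lambda$,
\begin{equation}
K\mapsto y^{-1}(\pm N_\pm-\Lambda)(\pm N_\pm+\Lambda)=-\Big(2\partial_y\pm\frac12\Box\Big)(\pm N_\pm+\Lambda),
\end{equation}
which has no pole. Pole removal now represents $su(p,q)$ with $\ell+1=p+q-1$ oscillators, provided $p+q\ge4$.

For $so(D,2)$ we use the scalar singleton on the light cone $k^2=0$ in $D$ dimensions \cite{cone}. Up to factors of $i$, its generators are
\begin{equation}
k_\mu,\qquad k_\mu\partial_\nu-k_\nu\partial_\mu,\qquad k\cdot\partial+\frac{D-2}{2},\qquad k_\mu\partial^2-(2k\cdot\partial+D-2)\partial_\mu .
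\label{single}
\end{equation}
They preserve the ideal generated by $k^2$, and so define algebraic differential operators on the complex cone. Write the cone as
\begin{equation}
yy'=z_1^2+z_2^2+\kappa,\qquad \kappa=z_3^2+\dots+z_a^2,\qquad a=D-2.
\label{cone}
\end{equation}
With the appropriate factors of $i$, the generators are Hermitian for the invariant measure $dy\,dz/y$.

On $y\ne0$ use the coordinates $y,z_2,\dots,z_a$ and $t=z_1/y$. The measure is then flat. The Fourier transformation $t\mapsto i\partial_w$, $-i\partial_t\mapsto w$ gives a representation in $A_{D-1}[y^{-1}]$.

Take $\Delta=-z_2^2-\kappa$ and $G=w$. Conjugation by $\exp(i\sqrt\Delta\,w/y)$ is the Fourier transform of the change of variable $t\mapsto t+\sqrt\Delta/y$. The conjugated operators are therefore the Fourier transforms of (\ref{single}) written in the chart
\begin{equation}
z_1=\sqrt\Delta+yt,\qquad y'=2\sqrt\Delta\,t+yt^2 .
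\label{chart}
\end{equation}
This chart is polynomial in $t$ and holomorphic in the other variables where $\Delta\ne0$. It pulls $dy\,dz/y$ back to the flat volume form. Since $dy\,dz/y$ extends to a nowhere vanishing form on the cone minus its vertex, the chart is regular also at $y=0$. Hence the operators are polynomial in $t,\partial_t$, with coefficients holomorphic in $y,z_2,\dots,z_a$. This property survives the Fourier transformation. Pole removal now represents $so(D,2)$ with $D-1$ oscillators for every $D\ge4$.

\section{The Remaining Algebras}

\noindent For the families (c) and (d) we start from Joseph's representation. We regard it as a bundle of oscillators over a variety, and pull this bundle back to affine space. The varieties are of the kind used in the models of \cite{lss}.

In these real forms the highest root $\theta$ of $\g_\C$ is real. Its coroot $h$ gives a grading $\g=\g_{-2}+\dots+\g_2$, with $\g_2=\R e_\theta$ and $\dim\g_1=2h^\vee-4$. The bracket is a symplectic form on $\g_1$. Put $\mathfrak r=\R h+\g_1+\g_2$ and $y=ie_\theta$. We use Joseph's embedding theorem \cite{jos2,gs}: \emph{if $\g_\C$ is simple and not of type $A$, there is a unique algebra homomorphism}
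\begin{equation}
U(\g_\C)\longrightarrow U(\mathfrak r_\C)[y^{-1}]
\end{equation}
\emph{that is the identity on $\mathfrak r$.} By uniqueness it respects the adjoint $X^\dagger=-X$. Call its image $\cA$. The complex adjoint group acts on $\cA$, as it does on every quotient of $U(\g_\C)$.

Suppose $\g_1=L+L'+E$, where $L$ and $L'$ are dual isotropic subspaces, both orthogonal to $E$, and $\dim E=2k$. Dividing $L'$ and one half of a symplectic basis of $E$ by $y$ gives canonical pairs. Subtracting from $h$ a quadratic expression in these pairs gives $2y\partial_y$. Hence
\begin{equation}
\cA[y^{-1}]=U(\mathfrak r_\C)[y^{-1}]=\cD\otimes A_k,
\label{local}
\end{equation}
where $\cD$ is the algebra of differential operators in the variables $y^{\pm1}$ and $L$.

We now describe how such local models fit together. Let $M$ be a smooth real variety, and let $\cO$ be the sheaf of regular functions on its complexification. A \emph{bundle of $k$ oscillators} over $M$ is a quasi-coherent sheaf of algebras containing $\cO$, with an adjoint extending complex conjugation and a $\dagger$-stable subsheaf $\cF$. We require that locally over $\C$ it is $\cD\otimes A_k$, with $\cF$ the $\cO$-span of $1$ and the $2k$ canonical generators. Here $\cD$ may be twisted. This means that it has an $\cO$-basis of ordered monomials in elements $D_j$ which, in local \'etale coordinates, satisfy $[D_j,f]=\partial_jf$ and $[D_j,D_l]\in\cO$. We need four facts.

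(i) \emph{Any $2k$ local sections $\xi_l$ of $\cF$ with canonical commutators can serve as the generators of $A_k$.} Together with $1$ they are a basis of $\cF$. By the Jacobi identity, $\xi_l\mapsto[D_j,\xi_l]$ is an infinitesimal affine symplectic transformation. It is thus generated by some $H_j$ of degree at most two in the $\xi_l$, with coefficients in $\cO$. The elements $D_j-H_j$ commute with the $\xi_l$. Their commutators commute with both $\cO$ and the $\xi_l$, and so lie in $\cO$. These elements define the new $\cD$.

(ii) \emph{The pull-back along a real \'etale map is again a bundle of $k$ oscillators.} Recall that an \'etale map is an algebraic local biholomorphism. Sections move past functions by a finite Taylor formula, and derivatives extend uniquely along such a map. The pulled back sheaf is therefore an algebra with the same local form \cite{bb}. The adjoint extends by $(f\otimes P)^\dagger=P^\dagger\bar f$.

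(iii) \emph{If a Hermitian section $w$ of $\cF$ vanishes nowhere in $\cF/\cO$, the same algebra is a bundle of $k-1$ oscillators over $M\times\R$, with $w$ as the new coordinate.} Locally, complete $w$ to a set of canonical generators and use (i). The oscillator containing $w$ joins $\cD$. The new $\cF$ is the $\cO[w]$-span of the sections of the old one that commute with $w$, so it is globally defined.

(iv) \emph{Over $\R^n$, the algebra of global sections is $A_{n+k}$ with its usual adjoint.} The Hermitian part of $\cF/\cO$ is a projective module over $\R[x_1,\dots,x_n]$ with a nondegenerate alternating form. It is free by the Quillen--Suslin theorem \cite{qs}. Split off a basis vector together with a symplectic partner, and repeat on the orthogonal complement, which is again free. This gives global Hermitian canonical generators.

By (i), the commutant of these generators is a twisted $\cD$. Its first order operators form an extension of the tangent sheaf by $\cO$. Since the base is affine, there are global $D_j$ lifting $\partial_j$, and we may take them anti-Hermitian. Then $[D_j,D_l]=iF_{jl}$, where $F$ is a closed real polynomial two-form. Write $F=d\omega$ with $\omega$ real and polynomial, and replace $D_j$ by $D_j-i\omega_j$. The $D_j$ now commute, which proves (iv).

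Consider family (c). There is a unique simple root $\alpha$ not orthogonal to $\theta$, and it is long. It is also real, because in these Satake diagrams its node is white, has no arrow and has no black neighbour \cite{hel}. On the root spaces of $\g_1$, the coroot $\alpha^\vee$ takes values in $\{2,1,0,-1\}$. The value $-1$ occurs only for $\beta=\theta-\alpha$, and the symplectic form pairs the values $j$ and $1-j$.

Let $L$ be the sum of the eigenspaces with values $0$ and $-1$. It is a real Lagrangian subspace, so (\ref{local}) holds with $k=0$. The space $\g_2+L$ generates a polynomial subalgebra of $\cA$, in the Hermitian variables $y$, $z=ie_\beta$ and $h^\vee-3$ others. These variables act locally nilpotently by commutators, so $\cA$ localises to a sheaf over their spectrum. A lift of the reflection in $\alpha$ exchanges the root spaces of $\theta$ and $\beta$, and preserves the other root spaces of $L$. It carries the local model on $y\ne0$ to one on $z\ne0$.

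Thus $\cA$ is a bundle of zero oscillators over the open set $(y,z)\ne(0,0)$ in an affine space of dimension $h^\vee-1\ge3$. By (\ref{K2}), the complex image of the map (\ref{Phi}), with $\kappa=0$, lies in this open set. Facts (ii) and (iv) give a $\dagger$-homomorphism $\cA\to A_{h^\vee-1}$. It sends $y$ to $Y\ne0$, so it is injective on the simple algebra $\g$.

Finally, consider family (d). The restricted roots are $\pm2e_i$, $\pm e_i\pm e_j$ and possibly $\pm e_i$, and $\theta=2e_1$. The roots $2e_i$ have multiplicity one. The roots $e_i\pm e_j$ have multiplicity $a=4,6,8$ for $so^*(2n)$, $e_{6(-14)}$, $e_{7(-25)}$, respectively \cite{hel}. Put
\begin{equation}
\mathfrak z=\g_{2e_1}+\g_{e_1+e_2}+\g_{2e_2},\qquad
E=\g_{e_1}+\sum_{j>2}\g_{e_1\pm e_j},\qquad
E'=\g_{e_2}+\sum_{j>2}\g_{e_2\pm e_j}.
\end{equation}
In each case $E\ne0$. The space $\mathfrak z$ is central in the Lie algebra $\mathfrak z+E+E'$. The root spaces $\g_{\pm(e_1-e_2)}$ generate an algebra $so(a+1,1)$ that preserves $E+E'$ and acts on $\mathfrak z$ as on Minkowski space \cite{fk}. Choose Hermitian coordinates $y,z_1,\dots,z_a,y'$ from the three summands of $i\mathfrak z$, so that the invariant quadratic element is $Q=yy'-\sum z_j^2$.

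Equation (\ref{local}) holds with $L=\g_{e_1+e_2}$, $L'=\g_{e_1-e_2}$ and $a+1+k=h^\vee-1$. The element $Q$ commutes with $\g_1$ and $\g_2$, so by (\ref{local}) it is a Laurent polynomial in $y$. But $Q$ has weight $2e_1+2e_2$, which is not a multiple of the weight of $y$. Hence $Q=0$ in $\cA$. Since $y,z_1,\dots,z_a$ are algebraically independent, $\mathfrak z$ generates exactly the coordinate ring of the cone (\ref{cone}). As before, $\cA$ localises to a sheaf over this cone.

Let $\cF$ be the $\cO$-span of $1$, $E$ and $E'$. An element of $E'$ commutes with $\cO$, and its commutators with $E$ lie in $\cO$. On $y\ne0$ it is therefore of degree at most one in the generators of $A_k$. So $\cF$ has the required local form on $y\ne0$. The complexified Lorentz group preserves $\cF$, and the translates of the set $y\ne0$ cover the cone minus its vertex. Thus $\cA$ is a bundle of $k$ oscillators over the cone minus its vertex.

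The bracket of $E+E'$ with itself is a nonzero Lorentz invariant subspace of $\mathfrak z$, and hence is all of $\mathfrak z$. In particular $[E,E']\ne0$. Choose a Hermitian $w\in iE$ that does not commute with $E'$. Rotate the $z_j$ so that $z_2$ is a commutator of $w$ with an element of $E'$. Also $y$ is a commutator of $w$ with an element of $E$. Hence $w$ vanishes nowhere in $\cF/\cO$ over the part $M$ of the cone where $(y,z_2)\ne(0,0)$. By (iii), $\cA$ is a bundle of $k-1$ oscillators over $M\times\R$.

Now take the $a+2$ variables $x_1,x_2,x_3,z_3,\dots,z_a,t$, with $\kappa=z_3^2+\dots+z_a^2$, and set
\begin{equation}
y=Y,\qquad z_2=Z,\qquad w=W,\qquad z_1=\sigma+Yt,\qquad y'=\tau+2\sigma t+Yt^2 .
\end{equation}
By (\ref{K3}) and (\ref{K2}), this is a real polynomial map into $M\times\R$. By (\ref{K1}), it pulls the nowhere vanishing form $dy\,dz\,dw/y$ back to a nonzero constant multiple of the flat volume form. It is therefore \'etale. Facts (ii) and (iv) give a representation with $(a+2)+(k-1)=h^\vee-1$ oscillators. This completes the proof of the theorem.

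\section{Physical Interpretation}

\noindent In Dirac's representation the translations parametrise the three dimensional light cone, as $(y,z_1,y')=(x_1^2,x_1x_2,x_2^2)$. For $D\ge4$, section IV replaces this by
\begin{equation}
y=Y,\qquad z_2=Z,\qquad z_1=iY\partial_W+\partial_W(\sigma W),\qquad y'=Y^{-1}(z_1^2+Z^2+\kappa),
\end{equation}
with $z_3,\dots,z_a$ unchanged. Here $\partial_W$ is the polynomial vector field obtained by pulling back $\partial_w$. We have shown that the division in the last expression is exact.

The light front momentum, which is a square for Dirac, is now the sum of squares (\ref{squares}). It is strictly positive, since a real zero would be a critical point. The singular potential is thus moved to complex points, where it is cancelled by the real phase (\ref{phase}).

The steps of section IV are all injective on differential operators. The new generators therefore obey exactly the polynomial relations of the scalar singleton. The associative algebra defined by these relations is the bosonic higher spin algebra of $AdS_{D+1}$ \cite{hs}. For $D=3$ it is the even part of $A_2$. We have found that for every $D\ge4$ it is a $\dagger$-subalgebra of $A_{D-1}$, with no constraint or quotient imposed on the oscillators.

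Our statements concern the Lie algebra. The generators are symmetric operators that preserve the finite linear combinations of Fock states. We do not claim that they are essentially self-adjoint there, or that they exponentiate to a unitary representation of the group.

\section{Conclusion}

\noindent We have extended the minimality of Dirac's representation from bilinears to all Hermitian polynomials, and from the symplectic algebras to all real simple Lie algebras but two. For a noncompact algebra the answer is half the dimension of its smallest real nilpotent orbit. For a compact algebra it is one more than the complex dimension of its smallest flag manifold. The lower bound came from the reality of the leading terms. The upper bound came from the transformation (\ref{K1})--(\ref{K3}), which supplies the square root that the real forms with positive energy representations require.

Two values remain undecided. For $su(2,1)$ the answer is $2$ or $3$; our transformation needs three coordinates and so does not apply. For compact $e_7$ the answer is $28$ or $29$. It would also be useful to find representations of lower degree, and to know when the minimal number of oscillators is compatible with a unitary action of the group.

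\end{document}
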